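\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amsthm,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\holo}{\mathcal{O}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\dist}{\operatorname{dist}}

\title[Embeddings into flexible manifolds]{The Eliashberg--Gromov--Sch\"urmann bound for embeddings into flexible manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $Y$ be an affine manifold with the algebraic overshear density property which receives a finite morphism from the affine plane. We prove that every continuous map to $Y$ from a Stein manifold of dimension $d\ge 6$ is homotopic to a proper holomorphic embedding as soon as $\dim Y\ge[3d/2]+1$. This bound is optimal already for $Y=\CC^n$. The theorem applies to affine homogeneous spaces without non-constant units, to hypersurfaces $uv=p(z)$, to Calogero--Moser spaces and to vector bundles over flexible manifolds. For these targets it answers a question of Andrist, Forstneri\v{c}, Ritter and Wold.
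\end{abstract}

\maketitle

\section{Introduction}

\subsection{History}
By the theorem of Eliashberg--Gromov \cite{EG} and Sch\"urmann \cite{Sch}, a Stein manifold of dimension $d\ge2$ embeds properly into $\CC^n$ for $n=[3d/2]+1$. Examples of Forster \cite{Fo} show that no smaller $n$ will do. The proof depends on the coordinates of $\CC^n$: one fixes an almost proper map to $\CC^d$ and finds the remaining components by an Oka principle.

Anders\'en--Lempert theory \cite{AL,FR} suggests that Stein manifolds $Y$ with Varolin's density property \cite{Var} should be equally good targets. Andrist, Forstneri\v{c}, Ritter and Wold \cite{AFRW} constructed proper embeddings into such $Y$ when $\dim Y\ge2d+1$, and Forstneri\v{c} \cite{F3} obtained proper immersions when $\dim Y=2d$. In this range general position keeps a boundary away from the skeleton of $Y$ and, if $\dim Y>2d$, removes double points. Whether the bound $[3d/2]+1$ extends to these targets was asked in \cite{AFRW}. The survey \cite[Section~8]{FK} records as open whether $2d+1$ can be lowered at all.

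Andrist and Kutzschebauch \cite{AK} proposed the \emph{algebraic overshear density property} as a setting in which constructions with coordinates can be imitated. It requires the overshears of locally nilpotent derivations (LNDs) to generate the Lie algebra of algebraic vector fields. It implies the density property, and it implies \emph{flexibility}, which means that LNDs span every tangent space \cite[Proposition~3.1]{AK}. Their application concerns bordered curves that are already embedded in a surface.

\subsection{The new result}

\begin{theorem}\label{main}
Let $Y$ be a flexible affine manifold of dimension $n$ with the density property, for instance one with the algebraic overshear density property. Assume that there is a finite morphism $\CC^2\to Y$. Let $X$ be a Stein manifold of dimension $d\ge 1$ with
\[
n\ge\max\{[3d/2]+1,\ d+4\}.
\]
Then every continuous map $X\to Y$ is homotopic to a proper holomorphic embedding. If the map is an injective holomorphic immersion near a compact $\holo(X)$-convex set, then the embedding can be chosen to approximate it on that set.
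\end{theorem}

For $d\ge6$ the hypothesis is just $n\ge[3d/2]+1$. The morphism $\CC^2\to Y$ exists for all examples of dimension at least four with the algebraic overshear density property listed in \cite{AK}, see Corollary~\ref{examples}. We do not settle the question of \cite{AFRW} for arbitrary Stein manifolds with the density property, and for $d\le5$ we do not reach the optimal bound.

Below dimension $2d$, a generic map has double points along a variety of positive dimension, and there are no global coordinates in which to remove them. The proof has three main ingredients.
\begin{enumerate}
\item An approximate Riemann--Hilbert problem for families of $d$-dimensional balls pushes boundaries to infinity, at the price of new double points.
\item These double points are expelled from a compact set of $Y$, one small cap at a time, by shears in local charts.
\item To enlarge the domain of an embedding, we place the new piece across a family of pairwise disjoint planes and move each point inside its own plane. Injectivity on that piece is then automatic.
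\end{enumerate}

The induction by bumps and handles follows \cite{AFRW}, and Kusakabe's theorems \cite{Kus} are used throughout. Lifting boundaries by sums of peak functions goes back to L{\o}w \cite{Low}. It was done in low codimension by Stens{\o}nes \cite{Ste} and Dor \cite{Dor}, and for manifold targets by Drinovec Drnov\v{s}ek and Forstneri\v{c} \cite{DF}. The uniform lower bound in Lemma~\ref{peaks} is in the spirit of Donaldson \cite{Don}. Moving a thin bad set off a convex bump by shears is an idea of Forstneri\v{c} \cite{F1}.

Section~\ref{defs} collects definitions and known tools. Section~\ref{push} contains ingredient (1). In Section~\ref{planes} we construct the planes and go through the examples. The theorem is proved in Section~\ref{emb}, and we close with open problems.

\section{Definitions and tools}\label{defs}

Throughout, $X$ and $Y$ are connected and as in Theorem~\ref{main}. With $c=n-d$ the numerical hypothesis reads
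\[
d<2c,\qquad c\ge4.
\]
An \emph{$\holo$-convex} set is a compact holomorphically convex subset of the ambient Stein manifold. An \emph{embedding} of an open set is an injective holomorphic immersion, not necessarily proper.

The Anders\'en--Lempert theorem \cite[Sections~4.9--4.10]{F2} states that an isotopy of biholomorphic maps between Stein Runge domains in $Y$, starting at an inclusion, is approximable on compact sets by automorphisms. We also use jet and multijet transversality for holomorphic maps defined near a Stein compact \cite{Fo}, \cite[Sections~8.8--8.9]{F2}, and the following Oka principles.

\begin{theorem}\label{oka}\hfill
\begin{enumerate}
\item[(a)] Let $A\subset X$ and $K\subset Y$ be $\holo$-convex. Let $f\colon X\to Y$ be continuous and holomorphic near $A$, with $f^{-1}(K)\subset A^\circ$. Then $f$ is homotopic to a holomorphic map, through maps with the same properties which are as close to $f$ on $A$ as desired.
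\item[(b)] Let $k\ge2$, let $S\subset\CC^m\times\CC^k$ be $\holo$-convex, and let $\Omega\subset\CC^m$ be open and convex. Suppose that a continuous map $\Omega\to\CC^k$ has graph disjoint from $S$ and is holomorphic near a compact convex set $Q\subset\Omega$. Then it is approximable on $Q$ by holomorphic maps $\Omega\to\CC^k$ with graph disjoint from $S$.
\end{enumerate}
\end{theorem}

Part (a) combines \cite[Theorem~1.2]{Kus} with \cite[Theorem~1.3]{F4}. Part (b) is a case of \cite[Theorem~4.2]{Kus}.

\begin{definition}
Let $A'$ be an $\holo$-convex set in a Stein manifold. Let $z$ be a chart identifying a Runge domain $U$ with a convex domain. If $B=A'\cap U\cap\{\re z_1\ge0\}$ is compact and convex, we call it a \emph{cap} of $A'$ and write $B_t=B\cap\{\re z_1\ge t\}$.

We call $A'=A\cup B$ a \emph{bump} on $A$ if $A$ and $A'$ are $\holo$-convex strongly pseudoconvex domains, $C=A\cap B$ is convex, and there is a retraction $r\colon B\to C$ which changes only $z_1$, such that $B\setminus C$ and $r(B\setminus C)$ lie in $B_4$. We write $C_t=C\cap B_t$.
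\end{definition}

The bumping method \cite[Sections~3.11, 5.10, 5.11]{F2} gives the following. Starting from an arbitrarily small neighbourhood of an $\holo$-convex set $A_*$, one can enclose any compact set by finitely many moves of three kinds:
\begin{itemize}
\item add a bump whose cap misses $A_*$;
\item attach a totally real disc $E$ such that $A\cup E$ is $\holo$-convex, and pass to a neighbourhood of $A\cup E$ which may be taken as thin as we like;
\item shrink the domain, keeping $A_*$ in its interior.
\end{itemize}
The third move will never need comment. To obtain our normal form of a bump, take a chart in which the boundary is strictly convex with outer normal $\re z_1$, support the bump very near the centre, and rescale. In $Y$ we may assume that $z^{-1}$ extends to an entire map $\CC^n\to Y$. Indeed, $Y$ is an Oka manifold and strict convexity survives a small change of chart.

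The next lemma is a variant of the usual gluing of sprays \cite[Section~5.9]{F2}.

\begin{lemma}\label{glue}
Let $D\Subset X$ be strongly pseudoconvex. Write $D=D^-\cup D^+$ with open sets such that $D^-\setminus D^+$ and $D^+\setminus D^-$ have disjoint closures, and put $D^0=D^-\cap D^+$. Let $f$ be a holomorphic map to $Y$ near $\overline{D^-}$. Let $\psi(p,y)\in\CC^n$ be holomorphic on a neighbourhood of the graph of $f|\overline{D^0}$, with $\partial_y\psi$ invertible.

For every $\varepsilon>0$ there is $\eta>0$ with the following property. If $\psi'$ is holomorphic and $\eta$-close to $\psi$, and $g\colon D^+\to\CC^n$ is holomorphic and $\eta$-close to $\psi(\cdot,f)$ on $D^0$, then there are holomorphic maps $f'\colon D^-\to Y$ and $g'\colon D^+\to\CC^n$, $\varepsilon$-close to $f$ and $g$, with $\psi'(\cdot,f')=g'$ on $D^0$.
\end{lemma}

\begin{proof}
Let $s\colon Y\times\CC^m\to Y$ be the composition of the flows of LNDs spanning $TY$. Consider
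\[
(\alpha,\beta)\longmapsto\psi(\cdot,s(f,\alpha))-\beta
\]
as a map from a neighbourhood of $0$ in $H^\infty(D^-)^m\times H^\infty(D^+)^n$ to $H^\infty(D^0)^n$. Gluing $f^*TY$ to the trivial bundle by $\partial_y\psi$ gives a vector bundle near $\overline D$. The differential of our map at $0$ is onto, because the Cousin problem in this bundle is solvable with bounds, by the sup-norm estimates for $\bar\partial$ on $D$. Replacing $\psi$ by $\psi'$ is a $\mathcal C^1$-small change near $0$. So the implicit function theorem gives a small solution of $\psi'(\cdot,s(f,\alpha))-\beta=g$. Put $f'=s(f,\alpha)$ and $g'=g+\beta$.
\end{proof}

Embed $Y$ as a closed algebraic submanifold of a Euclidean space so that $\rho(y)=|y|^2$ is a Morse function. Let $R_0$ exceed its finitely many critical values. The pair $(Y,\{\rho>R_0\})$ is $(n-1)$-connected, and $X$ has the homotopy type of a $d$-dimensional complex. Hence the given map $X\to Y$ is homotopic to a smooth map
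\[
q\colon X\to\{\rho>R_0\}.
\]
Using the gradient flow of $\rho$, we make $q\colon X\to Y$ proper.

\begin{definition}
Let $\cF$ be the set of maps $X\to Y$ obtained from $q$ by a homotopy with compact support. For $\holo$-convex sets $A\subset X$ and $K\subset Y$, let $\cF(A,K)$ consist of those $f\in\cF$ which are holomorphic near $A$ and satisfy $f^{-1}(K)\subset A^\circ$. Let $\cE(A,K)\subset\cF(A,K)$ consist of the maps which are embeddings near $A$.

A map $f\in\cF(A,K)$ can be \emph{improved} to have a certain property if there are maps in $\cF(A,K)$ with that property arbitrarily close to $f$ on $A$. We say that $f'$ approximates $f$ \emph{over $K$} if it is close to $f$ on $f^{-1}(K)\cup f'^{-1}(K)$.
\end{definition}

In both cases it is understood that the homotopy from $f$ to the new map is small on $A$, respectively on $f^{-1}(K)$. This will be evident from the constructions. Since $A$ and $K$ can be enlarged slightly beforehand, approximation holds on neighbourhoods, and finitely many such steps can be composed.

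\section{Pushing the boundary to infinity}\label{push}

Call $D\Subset X$ \emph{round} if $D=\{|G|<1\}$, where $G\colon X\to\CC^N$ is a proper embedding with one non-zero constant component and $1$ is a regular value of $|G|$. Every non-empty $\holo$-convex set has a basis of round neighbourhoods: append high powers of suitable functions to a small multiple of an embedding.

\begin{lemma}\label{peaks}
For a round $D$ there is $\eta>0$ with the following property. For all large $k$ there are $k^{-1/2}$-separated points $\zeta_j\in\partial D$ and vectors $c_j\in\CC^d$, $|c_j|\le1$, such that
\[
h=\sum_jc_j\phi_j,\qquad \phi_j=\langle G,G(\zeta_j)\rangle^k,
\]
satisfies $|h|\le1/2$ on $\overline D$ and $|h|\ge\eta$ on $\partial D$.
\end{lemma}

\begin{proof}
All constants below are independent of $k$. Take a maximal separated set $\{\zeta_j\}$. Because of its constant component, $G$ embeds $\overline D$ into $\PP^{N-1}$. Hence, for some $a>0$,
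\begin{equation}\label{gauss}
|\phi_j(p)|\le e^{-ak\dist(p,\zeta_j)^2}\qquad(p\in\overline D),
\end{equation}
and $|\phi_j|\ge a$ on $V_j=\{p\in\partial D:\dist(p,\zeta_j)\le k^{-1/2}\}$. The $V_j$ cover $\partial D$. The same Gaussian bound in $\PP^{N-1}$ gives $\sum_j|\langle z,G(\zeta_j)\rangle|^k\le M$ on the whole unit sphere, for some $M\ge1$.

A homogeneous polynomial map of degree $k$ bounded by $M$ on the sphere is bounded by $M\sqrt e$ at $z+v$ when $|z|=1$, $v\perp z$ and $|v|\le k^{-1/2}$. By Cauchy's estimate, the norm of any partial sum of $h$ is therefore $O(\sqrt k)$-Lipschitz on $\partial D$.

Choose the $c_j$ independently and uniformly in the unit ball. Let $\delta>0$ be small and $L=\log(1/\delta)$. Let $h^j$ be the sum of the terms with $\dist(\zeta_i,\zeta_j)\le Lk^{-1/2}$. By \eqref{gauss}, $|h-h^j|\le\delta$ on $V_j$. Let $E_j$ be the event that $|h^j|<2\delta$ somewhere on $V_j$. It forces $|h^j|<3\delta$ at some point of a fixed net of $O(\delta^{-(2d-1)})$ points of $V_j$. At each point this has probability $O(\delta^{2d})$, as one sees by fixing all coefficients except $c_j$. So $E_j$ has probability $O(\delta)$, and it is independent of the family of all but $O(L^{2d})$ of the events.

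The Lov\'asz local lemma \cite{EL} says that all events can be avoided if the product of these two bounds is at most $1/4$. This holds for small $\delta$, and then $|h|\ge\delta$ on $\partial D$. Finally divide by $2M$.
\end{proof}

\begin{lemma}\label{RH}
Let $D$ be round, let $Z$ be a closed complex submanifold of a Euclidean space, and let $f$ be a holomorphic map to $Z$ near $\overline D$. Let $\sigma(p,\cdot)$, $p\in\partial D$, be a continuous family of holomorphic maps from the unit ball of $\CC^d$ to $Z$ with $\sigma(p,0)=f(p)$. Given $\varepsilon>0$, take a sufficiently thin collar of $\partial D$ in $\overline D$, with projection $\nu$ onto $\partial D$.

Then there are $h$ as in Lemma~\ref{peaks} and a holomorphic map $f'$ to $Z$ near $\overline D$ which is $\varepsilon$-close to $f$ off the collar and to $\sigma(\nu(p),h(p))$ on the collar. Moreover $|h|<\varepsilon$ off the collar.
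\end{lemma}

\begin{proof}
For $|w|\le1/2$ approximate $\sigma(p,w)$ by a Taylor polynomial $f(p)+\sum_{\alpha\ne0}a_\alpha(p)w^\alpha$. Write each $w^\alpha$ as $w_{i(\alpha)}w^{\alpha'}$ and put
\[
\tilde f=f+\sum_\alpha h^{\alpha'}\sum_ja_\alpha(\zeta_j)\,c_{j,i(\alpha)}\,\phi_j .
\]
Let $k\to\infty$. By \eqref{gauss}, $h$ and the inner sums tend to $0$ off the collar. By \eqref{gauss} and the uniform continuity of $a_\alpha$, on the collar the inner sum differs from $a_\alpha(\nu(p))h_{i(\alpha)}(p)$ by $o(1)$. Compose $\tilde f$ with a holomorphic retraction of a neighbourhood of $Z$ onto $Z$.
\end{proof}

Up to a small error, $\sigma(\nu(p),th(p))$ is a homotopy from $f$ to $f'$.

\begin{proposition}\label{lift}
Let $f\in\cF(A,K)$ and let $K'\supset K$ be $\holo$-convex. Then $f$ can be improved to lie in $\cF(A',K')$ for some $A'\supset A$.
\end{proposition}

\begin{proof}
Choose $R>R_0$ with $K'\subset\{\rho<R\}$. Choose a round $D\supset A$ outside which $f=q$ and $\rho\circ q>R$. Theorem~\ref{oka}(a) deforms $f$ to a holomorphic map $f_0$. On $\partial D$ this gives a homotopy $\gamma(p,t)\in Y\setminus K$ from $q(p)$ to $f_0(p)$, which we may take smooth.

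We claim that there is a continuous family of automorphisms $\Psi_{p,t}$ of $Y$ with
\[
\Psi_{p,0}=\mathrm{id},\qquad\Psi_{p,t}(q(p))=\gamma(p,t),\qquad\Psi_{p,t}^{-1}(K)\subset\{\rho<R\}.
\]
Take a smooth family of holomorphic vector fields $\xi_{p,t}$ on $Y$ with value $\partial_t\gamma$ at $\gamma(p,t)$. Fix a small $\holo$-convex neighbourhood $K^+$ of $K$. Cover the image of $\gamma$ by the interiors of finitely many closed balls $V$, disjoint from $K^+$, with $K^+\cup V$ $\holo$-convex. The field equal to $0$ on $K^+$ and to $\xi_{p,t}$ on $V$ is approximable by Lie combinations of complete fields. Patch finitely many of these by a partition of unity in $(p,t)$. The resulting flow is nearly the identity near $K$ and carries $q(p)$ nearly along $\gamma$. The usual product formulas \cite[Section~4.8]{F2} approximate it by compositions of complete flows whose times are continuous in $(p,t)$. The remaining error at $q(p)$ is corrected by short flows of LNDs spanning $TY$. This proves the claim. Put $\Psi_p=\Psi_{p,1}$.

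For $\rho(y)>R_0$ the section $Y\cap(y+y^\perp)$ is smooth near $y$, with tangent space $H_y=\ker\partial\rho_y$. Inverting the orthogonal projection to $H_y$ gives a parametrization $\ell_y$, defined on a ball of continuous radius $\delta(y)>0$, with
\[
\rho(\ell_y(v))\ge\rho(y)+|v|^2 .
\]
The Stiefel manifold of $d$-frames in $\CC^{n-1}$ is $(2c-2)$-connected and $d\le2c-1$. So $q^*H$ has $d$ orthonormal sections over $X$.

We construct maps $f_j$, holomorphic near $\overline D$, such that $y_j(p)=\Psi_p^{-1}(f_j(p))$ is homotopic to $y_0=q|\partial D$ within $\{\rho>R\}$. Given $f_j$, choose a continuous family of isometries $e(p)\colon\CC^d\to H_{y_j(p)}$ and apply Lemma~\ref{RH} to
\[
\sigma(p,w)=\Psi_p\bigl(\ell_{y_j(p)}(\delta(y_j(p))\,e(p)w)\bigr).
\]
These balls miss $K$. We obtain $f_{j+1}$, close to $f_j$ on $A$ and omitting $K$ on $\overline D\setminus A^\circ$, with
\[
\rho(y_{j+1})\ge\rho(y_j)+\tfrac12\eta^2\delta(y_j)^2 .
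\]
Since $\eta$ depends only on $D$, we get $\min\rho(y_j)\to\infty$. Stop when $\Psi_{p,t}(y_j(p))\notin K'$ for all $p$ and $t$.

Let $y_s$, $0\le s\le j$, be the homotopy just obtained. On $\partial D$, our homotopy from $f$ to $f_j$ is the path $\Psi_{p,t}(y_0(p))$ followed by the path $\Psi_{p,1}(y_s(p))$. Across the square $\Psi_{p,t}(y_s(p))$ it is homotopic, with fixed ends, to $y_s(p)$ followed by $\Psi_{p,t}(y_j(p))$. The latter path misses $K'$. Inserting it in an outer collar of $D$ extends $f_j$ to the required map, with $A'=\overline D$.
\end{proof}

As a first consequence, embedded pieces can be made nearly $\holo$-convex.

\begin{lemma}\label{hull}
Let $f\in\cE(A,K)$, and let $A_0\subset A$ be $\holo$-convex with $f^{-1}(K)\subset A_0^\circ$. Let $O$ be an open neighbourhood of $K\cup f(A_0)$. After an arbitrarily small perturbation of $f$ in $\cE(A,K)$, the hull of $K\cup f(A_0)$ lies in $O$. If $K=\emptyset$, then $f(A_0)$ can be made $\holo$-convex.
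\end{lemma}

\begin{proof}
It suffices to perturb $f$ near $A$ and then cut off. First let $A_0=A$. Choose $\holo$-convex sets $K'$ and $K''$ such that $K'$ is a neighbourhood of $K\cup f(A)$ and $K''$ is a neighbourhood of $K'$. Cover $K'\setminus O$ by finitely many $\holo$-convex closed coordinate balls disjoint from $K\cup f(A)$, and let $V$ be one of them.

By general position we can change $f$ away from $A$ so that it omits $V$. Proposition~\ref{lift} then gives an approximation $f'\in\cF(A',K'')$ which omits $V$. The set $Z=f'(A')$ is analytic near $K'$. For $y\in K'\setminus(K\cup Z)$ choose holomorphic functions $h_1,h_2$ near $K'$, both equal to $1$ at $y$, with $h_1|Z=0$ and $|h_2|<1$ on $K$. The functions $h_1h_2^m$ show that $y$ is not in the hull of $K\cup f'(A)$. So this hull misses $V$. Hulls are upper semicontinuous, and we can treat the balls one after another.

In general, apply this case with a thin neighbourhood of $K\cup f(A)$. Let $\varpi$ be a holomorphic left inverse of the perturbed map on a tubular neighbourhood of $f(A)$. Let $u\ge0$ be a continuous plurisubharmonic function on $X$ vanishing exactly on $A_0$. Then $u\circ\varpi$, extended by zero near $K$, is plurisubharmonic near the hull of $K\cup f(A_0)$. It therefore vanishes on that hull, which thus lies in $O$ if the neighbourhood was thin enough. If $K=\emptyset$, the holomorphic map $y-f(\varpi(y))$ also vanishes on the hull, so the hull is $f(A_0)$.
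\end{proof}

\section{Disjoint planes and examples}\label{planes}

The finite morphism $P\colon\CC^2\to Y$ is used only in the following lemma.

\begin{lemma}\label{family}
There are a ball $V\subset\CC^n$ about $0$, a holomorphic map $\iota\colon V\times\CC^2\to Y$ and an open cone $\Gamma\subset\CC^n\setminus\{0\}$ containing $(\CC^d\times\{0\})\setminus\{0\}$ such that:
\begin{enumerate}
\item $(b,w)\mapsto(b,\iota(b,w))$ is a proper map to $V\times Y$;
\item $\iota(b,w)\ne\iota(b',w')$ whenever $b-b'\in\Gamma$, and $d\iota_{(b,w)}(v,\dot w)\ne0$ whenever $v\in\Gamma$;
\item at the origin $\partial_b\iota$ is invertible and $\partial\iota/\partial w_1=\partial\iota/\partial b_n$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \cite[Proposition~1.16]{AZ} there is an algebraic family of automorphisms $\Psi_b$ of $Y$, with $b$ in a dense Zariski open set $U\subset\CC^m$, such that $b\mapsto\Psi_b(y)$ is a submersion for every $y$. Put $\iota(b,w)=\Psi_b(P(w))$. Then (1) holds.

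The variety $\{\iota(b,w)=\iota(b',w')\}$ has dimension $2m+4-n$. Project it to $U\times U$, remove the diagonal, and take the closure in the blow-up of the diagonal. The closure meets the exceptional divisor $U\times\PP^{m-1}$ in dimension at most $2m+3-n$.

For fixed $(b,w)$, the vectors $v$ with $d\iota(v,\dot w)=0$ for some $\dot w$ form a subspace of codimension at least $n-2$. So the corresponding pairs $(b,[v])$ also lie in a subvariety of $U\times\PP^{m-1}$ of dimension at most $2m+3-n$.

Over a general $b_0$ both sets have codimension at least $n-4\ge d$ in $\PP^{m-1}$. Hence they miss $\PP(W_0)$ for a general $d$-dimensional subspace $W_0\subset\CC^m$. As both sets are closed, (2) holds for $b,b'$ near $b_0$, a cone around $W_0$, and all $w,w'$.

We may assume that $\partial P/\partial w_1(0)\ne0$. Restrict $b$ to $b_0+W$, where $W\supset W_0$ is a subspace mapped isomorphically onto the tangent space by $\partial_b\iota(b_0,0)$. By (2), the vector of $W$ corresponding to $\partial\iota/\partial w_1$ is not in $W_0$. Suitable coordinates on $W$ now give (3).
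\end{proof}

\begin{corollary}\label{examples}
The conclusion of Theorem~\ref{main} holds, in the stated range of dimensions, for the following targets:
\begin{enumerate}
\item connected affine homogeneous spaces of linear algebraic groups without non-constant invertible regular functions;
\item smooth hypersurfaces $uv=p(z)$, with $p$ a non-constant polynomial;
\item Calogero--Moser spaces;
\item total spaces of algebraic vector bundles of positive rank over flexible affine manifolds.
\end{enumerate}
\end{corollary}

\begin{proof}
All of these have the algebraic overshear density property \cite[Section~4]{AK}. Orbits of unipotent groups on affine varieties are closed affine spaces, so an orbit of dimension at least two provides a plane.

In (1) the subgroup generated by unipotent elements acts transitively. Its Lie algebra is the sum of the Lie algebras of three general maximal unipotent subgroups, because three general Borel subalgebras of a semisimple Lie algebra intersect in zero. Since $n>3$, one of these subgroups has an orbit of dimension at least two. In (2) the section $u=1$ is an affine space. In (3) use the vector group acting on pairs of matrices by $(M_1,M_2)\mapsto(M_1,M_2+sI+tM_1)$. In (4) restrict the bundle to a non-constant orbit of an LND.
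\end{proof}

\section{Embedding Stein manifolds}\label{emb}

\subsection{Enlarging the source}

\begin{proposition}\label{source}
Every $f\in\cE(A_*,K)$ can be improved to lie in $\cE(A',K)$, where $A'\supset A_*$ contains a prescribed compact set.
\end{proposition}

\begin{proof}
Apply the bumping method in $X$, and let $A$ be the current domain. To attach a disc $E$, make $f$ holomorphic near $A\cup E$ by Theorem~\ref{oka}(a) and perturb it generically. It has no double points in $E\times(A\cup E)$, since $3d<2n$. It has no critical points on $E$, since $d<2(c+1)$. So it embeds a neighbourhood of $A\cup E$.

Now let $A'=A\cup B$ be a bump with $B\cap A_*=\emptyset$. Put $A^-=A\setminus\{z\in B:\re z_1>1\}$. This set is $\holo$-convex, since $\max(0,\re z_1-1)$ extends by zero to a plurisubharmonic function near $A$. After two applications of Lemma~\ref{hull}, the set $f(C)$ is $\holo$-convex and $K\cup f(A^-)$ has an $\holo$-convex neighbourhood $L$ disjoint from $f(C_2)$.

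\smallskip
\emph{Step 1: placing the cap across the planes.}
Choose a chart $\psi$ near $f(C)$ with $\psi(f(z))=(z,0)\in\CC^d\times\CC^c$. Let $N$ be a thin convex neighbourhood of $C\times\{0\}$. Then $\psi^{-1}(N)$ is Runge in $Y$, since it is Runge in a Stein Runge neighbourhood of $f(C)$. Fix $\varepsilon>0$ so small that for all $z\in B_2$
\begin{equation}\label{tilt}
\bigl(r(z),\,\varepsilon(z_1-r_1(z)),0,\dots,0\bigr)\in N\setminus\psi(L).
\end{equation}
For $(z,u)\in\CC^d\times\CC^c$ put
\begin{gather*}
b(z,u)=\lambda(\varepsilon z_1+u_1,z_2,\dots,z_d,u_2,\dots,u_c,0),\\
w(z,u)=(\lambda z_1,0),\qquad\mu=\iota(b,w).
\end{gather*}
By Lemma~\ref{family}(3), for small $\lambda>0$ the map $\mu$ is a nearly linear biholomorphism of a large ball onto a small Runge domain. Shrink $\psi^{-1}(N)$ linearly in the chart $\psi$, move it along a path, and expand it in the chart $\mu^{-1}$. The Anders\'en--Lempert theorem gives an automorphism $\Phi$ such that $\mu^{-1}\circ\Phi$ approximates $\psi$ on compact subsets of $\psi^{-1}(N)$.

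Apply Lemma~\ref{glue} on a thin neighbourhood of $A'$, with overlap $\{0<\re z_1<3\}$, with $\psi'=\mu^{-1}\circ\Phi$ and with $g(z)=(z,0)$. We get a holomorphic map $f_1$ near $A'$, close to $f$ near $A$, such that near $B_1$
\[
\Phi\circ f_1=\iota(b^1,w^1).
\]
Here $b^1$ and $w^1$ are as $\mathcal C^1$-close to $b(\cdot,0)$ and $w(\cdot,0)$ as we wish.

\smallskip
\emph{Step 2: moving inside the planes.}
For a thin compact convex neighbourhood $Q$ of $B_2$ let
\[
S=\{(z,w)\in Q\times\CC^2:\iota(b^1(z),w)\in\Phi(L)\}.
\]
This set is compact by Lemma~\ref{family}(1), hence $\holo$-convex. The point $\iota(b(z,0),w(r(z),0))$ is exactly the image under $\mu$ of the point \eqref{tilt}. So if the approximations in Step~1 were close enough, the graph of $w^1\circ r$ over $B_2$ misses $S$.

A small modification and extension of $w^1\circ r$ equals $w^1$ near $C_2$ and, for thin $Q$, has graph disjoint from an $\holo$-convex neighbourhood $S^+$ of $S$. By Theorem~\ref{oka}(b) there are holomorphic maps $w^2\colon Q^\circ\to\CC^2$, arbitrarily close to $w^1$ on a fixed neighbourhood of $C_2$, whose graphs miss $S^+$.

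Apply Lemma~\ref{glue} again, with overlap $\{2<\re z_1<3\}$ and $g=b^1$. As $\psi$ and $\psi'$ take $\iota(\cdot,w^1(z))^{-1}\circ\Phi$ and $\iota(\cdot,w^2(z))^{-1}\circ\Phi$. We get $f_2$ near $A'$, close to $f_1$ near $A$, with
\[
\Phi\circ f_2=\iota(b^2,w^2)\quad\text{near }B_{5/2},
\]
where $b^2$ is $\mathcal C^1$-close to $b^1$. Since $S^+$ was fixed before $w^2$, Lemma~\ref{family}(1) shows that $f_2(B_{5/2})\cap L=\emptyset$ for close enough approximation.

\smallskip
\emph{Step 3: injectivity.}
The map $f_2$ is an embedding near $A$ by approximation. Let $p\in B\setminus C\subset B_4$ and let $p'\in A'$, $p'\ne p$.
\begin{itemize}
\item If $p'\in A^-$, then $f_2(p')\in L$ while $f_2(p)\notin L$.
\item If $p'\in B_{5/2}$, then $b^2(p)-b^2(p')\in\Gamma$. Indeed, on this convex set $b^2$ is $\mathcal C^1$-close to a linear isomorphism onto $\CC^d\times\{0\}$.
\item If $p'\in B_1\setminus B_{5/2}$, then $\Phi(f_2(p'))=\iota(\tilde b,w^1(p'))$ with $\tilde b$ close to $b(p',0)$. Since $|p-p'|\ge1$, again $b^2(p)-\tilde b\in\Gamma$.
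\end{itemize}
By Lemma~\ref{family}(2), $f_2(p)\ne f_2(p')$ in all cases, and $f_2$ is immersive at $p$.

Finally, the linear deformation retraction of $B$ onto $C$ gives a homotopy from $f$ to $f_2$ near $A'$ which is small on $A$ and omits $K$ outside $A_*^\circ$. Cutting it off extends $f_2$ to the required element of $\cF$.
\end{proof}

\begin{lemma}\label{engulf}
Let $f\in\cE(A,K)$, and let $A_0\subset A^\circ$ be $\holo$-convex with $f^{-1}(K)\subset A_0^\circ$. Then $f$ can be improved to a map $f'\in\cE(A,L)$ with $K\cup f'(A_0)\subset L^\circ$.
\end{lemma}

\begin{proof}
Choose a strictly plurisubharmonic Morse exhaustion $u$ of $X$, with regular values $0$ and $1$, such that $f^{-1}(K)\subset\{u<0\}$ and $A_0\subset\{u<1\}\Subset A^\circ$. Take $\{u\le0\}$ so close to $f^{-1}(K)$ that its image misses the closed set $f(X\setminus A^\circ)$. Let $T$ be the union of $\{u\le0\}$ and the descending manifolds of the critical points in $\{u\le1\}$. These manifolds have real dimension at most $d$. Since $2d+d<2n$, a small change of $f$ away from $A$ gives $f(X\setminus A^\circ)\cap f(T)=\emptyset$.

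Multiply $-\nabla u$ by a non-negative function equal to $1$ on $\{0\le u\le1\}$ and supported in $A^\circ\setminus f^{-1}(K)$. Extend the push-forward of this field to a smooth compactly supported field on $Y$ vanishing near $K\cup f(\partial A)$. For large $t$, its flow $\theta_t$ carries $f(A_0)$ into any neighbourhood of $f(T)$. Replace $f$ by $\theta_{-t}\circ f$ on $X\setminus A^\circ$. Now $f(X\setminus A^\circ)$ misses $K\cup f(A_0)$. By Lemma~\ref{hull}, after a perturbation it misses the hull of this set. Let $L$ be a small $\holo$-convex neighbourhood of that hull.
\end{proof}

\subsection{Enlarging the target}

\begin{lemma}\label{cut}
Let $K\subset K'\subset Y$ be $\holo$-convex. Suppose that $K=K'\setminus\{z\in B:\re z_1>4\}$, where $B\subset U$ is a cap of $K'$ meeting $\{\re z_1<4\}$, and that $z^{-1}$ extends to an entire map. Then every $f\in\cE(A,K)$ is approximable over $K$ by maps in $\cE(A',K')$, with $A'$ depending on the map.
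\end{lemma}

\begin{proof}
Put $C=K\cap B$ and $C_2=C\cap B_2$. If $f^{-1}(K)$ is empty, only the last paragraph of Step~4 is needed, so assume that it is not.

Shrink $U$ slightly and let $\Omega$ be a thin neighbourhood of $K$. Glue $\Omega^-=\Omega\setminus(U\cap\{\re z_1\ge1\})$ to the half-space $H=\{\re z_1>0\}\subset\CC^n$ by the chart. This gives a Hausdorff complex manifold $M$ which contains $\Omega$ and a neighbourhood of $K'$.

Choose a round neighbourhood $D\Subset A^\circ$ of $f^{-1}(K)$ with $f(\overline D)\subset\Omega$. On the part of $\overline D$ mapped into $H$ put $x=\re z_1\circ f$. Write
\[
z=(z_1,z',z'')\in\CC\times\CC^{d+1}\times\CC^k,\qquad k=c-2\ge2,\qquad\pi(z)=(z_1,z').
\]

\smallskip
\emph{Step 1: making the image finite over the base of the cap.}
For $p\in\partial D$ with $x(p)\ge1$ we have $f(p)\notin C$. Consider the linear forms $\lambda$ on $\CC^{d+1}$ such that $\re\lambda(z'(f(p))-z')>0$ for all $z\in C$ with the same $z_1$ and $z''$ as $f(p)$. Such forms exist, and the condition is convex in $\lambda$ and open in $(p,\lambda)$. So there is a continuous choice $\lambda_p$.

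As $\dim\partial D=2d-1$, we can perturb and extend this choice to a nowhere vanishing map on $\partial D$, which is then null-homotopic in $\CC^{d+1}\setminus\{0\}$. Hence there is a continuous family of isometries $e(p)\colon\CC^d\to\ker\lambda_p$. The affine spaces $f(p)+(0,e(p)\CC^d,0)$ miss $C$.

Let $\chi$ be a cut-off function on $\partial D$, supported in $\{x>5/4\}$ and equal to $1$ on $\{x\ge3/2\}$. Apply Lemma~\ref{RH} with $Z=\CC^{d+1}$ to the zero map and the balls $R\chi(p)e(p)w$, where $R$ is large. Add the result to $z'\circ f$, and glue the sum to $f$ by Lemma~\ref{glue} across $\{0<x<1\}$. Shrink $D$ slightly and perturb generically. We obtain a holomorphic map $F_1$ to $M$ near $\overline D$ with these properties:
\begin{itemize}
\item $F_1$ is close to $f$ off a thin collar of $\partial D$, and it omits $K$ on that collar;
\item $z_1\circ F_1$ is close to $z_1\circ f$;
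\item $|z'\circ F_1|$ is very large on $\partial D\cap\{x\ge3/2\}$.
\end{itemize}
So $F_1$ is an embedding near $F_1^{-1}(K)$. It is proper, hence finite, over $W\times\CC^k$ for a convex neighbourhood $W$ of $\pi(B_2)$.

Let $\Sigma\subset W\times\CC^k$ be the set of multiple or critical values of $F_1$. It is bounded and analytic, it misses $C$, and $\dim\Sigma\le d-c$ by transversality. The secants of $\Sigma$ on which $z_1$ is constant determine a subset of $\PP^{n-2}$ of dimension at most $2(d-c)$, and $2(d-c)+(k-1)<n-2$. After adding to $z'$ a small generic linear function of $z''$, we may therefore assume that $\pi|\Sigma$ is injective.

\smallskip
\emph{Step 2: a shear that moves $\Sigma$ off the cap.}
Put
\[
S=\{(\pi(y),u):y\in\Sigma,\ y+(0,0,u)\in B_2\}\subset\CC^{n-k}\times\CC^k .
\]
This compact set is the zero set of the continuous function $\dist(y+(0,0,u),B_2)$ on the analytic set $\pi(\Sigma)\times\CC^k$. Holomorphic discs in $\pi(\Sigma)$ lift to $\Sigma$, so the function is plurisubharmonic by \cite[Theorem~5.3.1]{FN}. Hence $S$ is $\holo$-convex.

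We construct a continuous map whose graph misses $S$. Let $B^+$ be a thin open convex neighbourhood of $B_2$, take $W=\pi(B^+)$, and let $m\colon W\to\CC^k$ be continuous with graph in $B^+$. Near the $\holo$-convex subset $\Sigma_0=\Sigma\cap\pi^{-1}(\pi(C_2))$, the Stein space $\Sigma$ misses $B^+$. So $v=z''-m\circ\pi$ has no zeros there.

By Hamm's theorem \cite{Ham}, $\Sigma$ is obtained up to homotopy from a small neighbourhood of $\Sigma_0$ by attaching cells of dimension at most $\dim\Sigma$. We have
\[
\dim\Sigma\le c-1\le2c-5=2k-1 .
\]
So $v$ extends from that neighbourhood to a continuous map $v\colon\Sigma\to\CC^k\setminus\{0\}$. For $y\in\Sigma$ set
\[
\tau(\pi(y))=m(\pi(y))+t(y)v(y)-z''(y).
\]
Here $t\ge1$ is continuous, equal to $1$ near $\Sigma_0$, and sufficiently large outside the neighbourhood just used. By convexity, $y+(0,0,\tau)\notin B^+$. Extend $\tau$ from $\pi(\Sigma)\cap\pi(B_2)$ to a continuous map on $\CC^{n-k}$ vanishing near $\{\re z_1\le4\}$. Its graph misses an $\holo$-convex neighbourhood $S^+$ of $S$.

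By Theorem~\ref{oka}(b) we may replace $\tau$ by an entire map whose graph misses $S^+$ and which is arbitrarily small near a given compact subset of $\{\re z_1\le4\}$. Let $T(z)=z+(0,0,\tau(\pi(z)))$.

\smallskip
\emph{Step 3: gluing in the shear.}
Apply Lemma~\ref{glue} across $\{0<x<1\}$ with $\psi=z$, $\psi'=T^{-1}\circ z$ and $g=F_1$, and shrink $D$ slightly. We get a holomorphic map $F$ to $M$ near $\overline D$. On $\{x>1\}$ it equals $T\circ g'$, with $g'$ close to $F_1$. Elsewhere it is close to $F_1$.

Over $\pi(B_2)$, the multiple and critical values of $g'$ are close to $\Sigma$. Since $S^+$ was fixed before $\tau$, the shear $T$ maps them off $B_2$. Also, $T$ preserves $\pi$ and is close to the identity at the points of the image of $g'$ where $\re z_1\le4$. It follows that $F^{-1}(K')$ is compact in $D$, that $F$ embeds a neighbourhood of it, and that $F$ approximates $f$ over $K$.

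The entire extension of $z^{-1}$ defines a holomorphic map $\Lambda\colon M\to Y$ which is the identity near $K'$. The hull of $F^{-1}(K')$ lies in $D$, and hence in $(\Lambda\circ F)^{-1}(K')$. So $F^{-1}(K')$ is open and closed in its hull. By the Oka--Weil theorem it is $\holo$-convex.

\smallskip
\emph{Step 4: returning to $Y$.}
Let $B^*\subset U$ be the intersection of $\overline H$ with a closed metric neighbourhood of $B$. We may assume that $\Omega$ was chosen with $\Omega\cap H\subset B^*$. Define a continuous map $\kappa\colon M\to Y$ as the identity on $\Omega^-$ and as the nearest point projection onto $B^*$ on $H$. It is the identity on $\Omega$ and near $K'$, and $\kappa^{-1}(K')=K'$.

Scaling the perturbation of Step~1, and then $\tau$, by $t\in[0,1]$ gives, up to small errors, a homotopy from $f$ to $\kappa\circ F$ on $\overline D$ which keeps $\partial D$ off $K$. Thus $\kappa\circ F$ extends to $f'\in\cF$ with $f'(X\setminus D)\cap K=\emptyset$ and $f'(\partial D)\cap K'=\emptyset$.

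Take $o\in C$ with $\re o_1<4$. Multiply the radial field $z-o$ by a non-negative function equal to $1$ on $B_4$ and supported very near $B_4$. Its flow fixes a neighbourhood of $f'(\partial D)$. By convexity it maps $Y\setminus K$ into itself for positive times, and into $Y\setminus K'$ for large times. Apply it to $f'|X\setminus D$. Then $f'^{-1}(K')=F^{-1}(K')$, and $f'\in\cE(A',K')$ for a small $\holo$-convex neighbourhood $A'$ of this set.
\end{proof}

\begin{proposition}\label{target}
Every $f\in\cE(A,K)$ is approximable over $K$ by maps in $\cE(A',K')$, where $K'\supset K$ contains a prescribed compact set and $A'$ depends on the map.
\end{proposition}

\begin{proof}
Apply the bumping method in $Y$, and let $K$ denote the current domain. To attach a disc $E$, use Proposition~\ref{lift} to get $f\in\cF(A'',K\cup E)$, and perturb $f$ generically near $A''$. Since $2(d-c)+n<2n$, no multiple or critical value lies on $E$. So $f$ embeds a neighbourhood of the $\holo$-convex set $f^{-1}(K\cup E)$. Hence $f\in\cE(A',K')$ for a sufficiently thin neighbourhood $K'$ of $K\cup E$.

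Now let $K'=K\cup B$ be a bump. Choose affine functions $\ell_1,\dots,\ell_m$ with $\re\ell_i<0$ on $K\cap B$ such that
\[
K_0=K\cup\{z\in B:\re\ell_i\le0\text{ for all }i\}
\]
is close enough to $K$ to ensure $f\in\cE(A,K_0)$. Dropping the inequalities one at a time gives $K_0\subset\dots\subset K_m=K'$. These sets are $\holo$-convex, because $\max(0,\re\ell_i)$ extends from a neighbourhood of $B$ by zero to a plurisubharmonic function near $K'$. Lemma~\ref{cut} applies to each non-trivial step, in the chart domain $U\cap\{\re z_1>0\}$ and with first coordinate $4+R\ell_i$ for large $R$.
\end{proof}

\subsection{Proof of Theorem~\ref{main}}
Let $A_1$ be the set on which approximation is required, possibly empty, and let $K_1=\emptyset$. Cutting off the homotopy to $q$ turns the given map into some $f_1\in\cE(A_1,K_1)$ without changing it near $A_1$. Fix exhaustions of $X$ and $Y$ by compact sets $X_j$ and $Y_j$.

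Suppose that $f_j\in\cE(A_j,K_j)$ is given. Let $\tilde A_j$ be an $\holo$-convex neighbourhood of $A_j\cup X_j$. Proposition~\ref{source} improves $f_j$ to an embedding near an $\holo$-convex neighbourhood of $\tilde A_j$. Lemma~\ref{engulf} then gives a set $L$ containing $K_j$ and the image of $\tilde A_j$ in its interior. Proposition~\ref{target}, applied over $L$, gives
\[
f_{j+1}\in\cE(A_{j+1},K_{j+1}),\qquad K_{j+1}\supset L\cup Y_j,\qquad A_{j+1}\supset\tilde A_j .
\]
This map is as close to $f_j$ near $A_j$ as we wish, and $f_{j+1}^{-1}(K_j)\subset A_j^\circ$.

If the approximations are close enough, then $f_i^{-1}(K_j)\subset A_j^\circ$ for all $i\ge j$, and the $f_j$ converge to an injective holomorphic immersion $f$ which approximates $f_1$ on $A_1$. The limit satisfies $f^{-1}(K_j^\circ)\subset A_j$, so it is proper. The homotopy from $f_j$ to $f_{j+1}$ is small on $A_j$. Hence the concatenation of these homotopies converges to a homotopy from $f_1$ to $f$. \qed

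\section{Open problems}

\begin{problem}
Does every flexible affine manifold of dimension at least five receive a finite morphism from $\CC^2$?
\end{problem}

A positive answer would extend Theorem~\ref{main} to all manifolds with the algebraic overshear density property.

\begin{problem}
Does the conclusion of Lemma~\ref{family} hold in every Stein manifold with the density property? Our proof uses algebraicity to control the planes at infinity.
\end{problem}

\begin{problem}
Can the condition $n\ge d+4$ be dropped for $2\le d\le5$? It enters in Lemma~\ref{family} and in Step~2 of Lemma~\ref{cut}.
\end{problem}

\end{document}
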